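# Large System Analysis of the Sum Capacity of MISO Interference Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the sum capacity of large multiple-input single-output (MISO) Gaussian interference channels. There are $K$ transmitters with $M$ antennas each, $K/M\to\beta$, and the channels are static with i.i.d. Rayleigh entries, so that cross links are as strong as direct links. With perfect global channel state information (CSI), we prove that regularized channel inversion (RCI) precoding with single-user decoding achieves the limiting capacity per user. The result holds on an explicit region of loads and SNRs, which contains every SNR when $\beta\le 1/2$. We then obtain the limit for every load and every SNR when each transmitter knows the channels of $o(K)$ transmitters and $o(K^2)$ arbitrary further bits about the network. In that case RCI at the optimal load achieves capacity. Both converses cover all codes of all block lengths. They rest on deterministic equivalents for RCI precoders with matrix-valued weights.

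## I. Introduction

Interference limits the throughput of dense wireless networks, and antenna arrays are a principal means of controlling it. The basic model is the $K$-user Gaussian interference channel, whose capacity is a long-standing open problem. The two-user scalar case is solved to within one bit [2]. Treating interference as noise is exactly or approximately optimal when the cross links are weak enough [3]–[5], and further sufficient conditions have appeared recently [6], [7]. For general $K$, the available upper bounds leave a gap [8].

For the MISO channel, beamforming is optimal if one imposes Gaussian inputs and single-user detection [9]. RCI-type beamformers need only local CSI [10], and their rates in large coordinated systems have been computed [11]. These results do not exclude better codes. Indeed, for a fixed network with $K>M$, interference alignment achieves $KM/(M+1)$ degrees of freedom [12], [13], while zero forcing achieves $M$. To our knowledge, no converse has matched an achievable rate at finite SNR in a large MISO network with cross links of full strength.

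Our starting point is the work of Geraci, Couillet, Yuan, Debbah and Collings [1] on broadcast channels with confidential messages. They describe the tradeoff between the signal and the leakage of an RCI precoder by deterministic equivalents, and then optimize its regularization and load. We use this idea to prove a converse. An RCI precoder expresses the direct channel through the cross channels and a residual. This identity bounds the useful signal of *any* code by its leakage and its power. Since codes act on long blocks, the weights in the precoder must be matrices of unbounded size.

The contributions are the following.

- With global CSI, the sum capacity per user converges to the RCI rate $\log(1+\gamma)$ whenever $\log(1+P)\ge P^2/(P+\gamma^2)$. Here $P$ is the SNR and $\gamma$ is the large-system SINR. The condition holds for all $P$ if $\beta\le1/2$ (Theorem 1 and Corollary 1).
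- With limited CSI, we determine the limit for all $\beta$ and $P$ (Theorem 2). We do not settle the global CSI problem outside the region of Theorem 1.

Section II gives the model and the achievable rates. Section III develops the upper bound, which Sections IV and V apply to global and limited CSI. Section VI compares the capacity with familiar benchmarks, and Section VII concludes.

*Notation.* Logarithms are natural, and $\|\cdot\|$ is the Euclidean or operator norm. For matrices with $n$ rows, $\tau=\frac1n\operatorname{tr}$, $\operatorname{ld}=\frac1n\log\det$ and $|\mathbf A|_2^2=\tau(\mathbf A\mathbf A^H)$. Thus $|\mathbf A|_2\le\|\mathbf A\|$. The letter $c$ denotes constants that depend only on $\beta$, $P$ and the parameters $\nu,g_*$ introduced below.

## II. System Model

### A. MISO Interference Channel

Transmitter $k$ has an independent message for receiver $k$, which observes
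$$y_k=\sum_{j=1}^K\mathbf h_{kj}^H\mathbf x_j+z_k,\qquad z_k\sim\mathcal{CN}(0,1).$$
Each transmitter has average power at most $P>0$. The vectors $\mathbf h_{kj}\sim\mathcal{CN}(\mathbf 0,\mathbf I_M/M)$ are independent and are drawn once for the whole transmission. Let $\mathbf H_j=[\mathbf h_{1j},\dots,\mathbf h_{Kj}]$ and $\mathbf H=(\mathbf H_1,\dots,\mathbf H_K)$. The receivers know $\mathbf H$.

All limits are taken as $K\to\infty$ with $K/M\to\beta\in(0,\infty)$. We use the standard facts that $\|\mathbf H_j\|$ has bounded moments and exceeds $\Lambda=2+\sqrt\beta$ with exponentially small probability.

To include improper signaling, we work over the reals. A block of $n/2$ channel uses is identified with $\mathbb R^n$, and $\mathbf J$ denotes multiplication by $i$. For $\zeta\in\mathbb C$ and a real matrix $\mathbf A$, put
$$[\zeta]=\operatorname{Re}\zeta\,\mathbf I+\operatorname{Im}\zeta\,\mathbf J,\qquad\langle\mathbf A\rangle=\tfrac12(\mathbf A+\mathbf J\mathbf A\mathbf J^T).$$
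Let $\mathbf L_{kj}\in\mathbb R^{nM\times n}$ represent the map $\mathbf u\mapsto\mathbf u\otimes\mathbf h_{kj}$, so that $\mathbf L_{kj}^T\mathbf L_{lj}=[\mathbf h_{kj}^H\mathbf h_{lj}]$. After scaling by $\sqrt2$, the block model is
$$\mathbf y_k=\sum_j\mathbf v_{kj}+\mathbf z_k,\qquad\mathbf v_{kj}=\mathbf L_{kj}^T\mathbf x_j,\qquad\mathbf z_k\sim\mathcal N(\mathbf 0,\mathbf I_n).$$
Given $\mathbf H$, the inputs are independent and $\mathrm E\|\mathbf x_j\|^2\le nP$. Their sum-rate is
$$R(\mathbf H)=\frac2n\sum_kI(\mathbf x_k;\mathbf y_k).$$
By Fano's inequality and random coding, the sum capacity $C(\mathbf H)$ with global CSI is the supremum of $R(\mathbf H)$ over $n$ and the input laws.

### B. Regularized Channel Inversion Precoding

Transmitter $j$ beamforms along
$$\mathbf w=\Big(\mathbf I+P\sum_{k\ne j}\mathbf h_{kj}\mathbf h_{kj}^H\Big)^{-1}\mathbf h_{jj}.$$
With $\zeta_k=P\mathbf h_{kj}^H\mathbf w$, this definition reads
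$$\mathbf h_{jj}=\mathbf w+\sum_{k\ne j}\zeta_k\mathbf h_{kj}.\tag{1}$$
As in [1], let $g(\beta,\xi)$ be the positive root of $\xi g+\beta g/(1+g)=1$. Define
$$\gamma=g(\beta,1/P),\qquad a=\partial\gamma/\partial P,\qquad\kappa=\gamma-Pa.$$
The trace lemma and the Marchenko–Pastur law [1], [14] give, in probability and in mean,
$$\mathbf h_{jj}^H\mathbf w\to\gamma/P,\qquad\|\mathbf w\|^2\to a\in(0,1),\qquad\sum_k|\zeta_k|^2\to\kappa>0.\tag{2}$$
Differentiating the equation for $\gamma$ gives
$$(1+\gamma)/a=P+\mu,\qquad\mu:=(1+\kappa)/a=P^2/\gamma^2>1.\tag{3}$$

### C. Achievable Sum-Rates

Define $C^\circ(0)=0$ and
$$C^\circ(P)=\max_{0<\alpha\le1}\alpha\log\big(1+g(\alpha\beta,\alpha/P)\big).\tag{4}$$
Expressions of this form are known from linear receivers and precoders [11], [15], [16].

**Proposition 1.** RCI precoding with time sharing achieves $R/K\ge C^\circ(P)-o(1)$ in probability. Transmitter $j$ needs only $\mathbf H_j$.

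*Proof.* Use Gaussian inputs at full power. By (2), each signal power tends to $\gamma^2/(Pa)$, and each transmitter's total leakage tends to $\kappa/(Pa)$. Both quantities are at most $P\|\mathbf H_j\|^2$, so they converge in mean.

The average interference equals the average leakage. A user's rate is Lipschitz in its signal power and convex in its interference. The average rate is therefore at least $\log(1+\gamma^2/(Pa+\kappa))=\log(1+\gamma)$, up to an error vanishing in mean. For general $\alpha$, activate cyclically shifted sets of $\lfloor\alpha K\rfloor$ users with power $P/\alpha$. ∎

**Lemma 1.**

(i) There is $\nu>0$ such that $C^\circ(p)\le C^\circ(P)+\nu(p-P)$ for all $p\ge0$.

(ii) If $Z\ge0$ is bounded and $\mathrm E[Z/p+\beta Z/(1+Z)]\le1$, then $\mathrm E\log(1+Z)\le C^\circ(p)$.

*Proof.* Let $k_p(x)=\int_0^1(e^{xt}/p+\beta e^{-xt})\,dt$. Substituting $x=\log(1+g)$ and $r=\alpha x$ shows that a rate $r>0$ satisfies $r\le C^\circ(p)$ if and only if $rk_p(x)\le1$ for some $x\ge r$.

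These constraints are convex in $(\log r,\log p,x)$, so $\log C^\circ$ is concave in $\log p$. They are preserved when $r$ and $p$ are scaled down together, and $C^\circ$ is strictly increasing. Hence $C^\circ(p)\le C^\circ(P)(p/P)^\theta$ for some $\theta\in(0,1]$. The tangent at $P$ gives (i).

For (ii), let $X=\log(1+Z)$, and assume $r=\mathrm EX>0$. Put $x=\mathrm EX^2/r\ge r$. Convexity of $k_p$ gives $rk_p(x)\le\mathrm E[Xk_p(X)]\le1$. ∎

## III. Large System Analysis

This section bounds the sum-rate of arbitrary inputs by quantities attached to linear precoders.

### A. Entropy of the Interference

**Lemma 2.** Consider at most $K$ independent pairs $(\mathbf v_i,o_i)$, with $\mathbf v_i\in\mathbb R^n$ square integrable. Let $\mathbf z,\mathbf z_i$ be standard Gaussian vectors, independent of the pairs and of each other. For $t\ge1$, put $\mathbf C_i=\mathrm E\operatorname{Cov}(\mathbf v_i\mid o_i,\sqrt t\,\mathbf v_i+\mathbf z_i)$. Then
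$$\frac2n\Big[h\Big(\sum_i\mathbf v_i+\mathbf z\,\Big|\,(o_i)_i\Big)-h(\mathbf z)\Big]\ge\operatorname{ld}\Big(\mathbf I+\sum_i\mathbf C_i\Big)-\frac K{t^2}.$$

*Proof.* See Appendix A. ∎

The proof uses the score projection method of Stam [17] and of Johnson and Barron [18]. The dimension-free central limit theorem in [19] assumes a Poincaré inequality, which is unavailable for codebooks.

### B. An Upper Bound from Linear Precoders

Fix $\mathbf H$ and the inputs. For $k\ne j$, let $\mathbf o_{kj}=\sqrt s\,\mathbf v_{kj}+\mathbf z_{kj}$, with fresh standard Gaussian noises. Define
$$\mathbf C_{kj}(s)=\mathrm E\operatorname{Cov}(\mathbf v_{kj}\mid\mathbf o_{kj}),\qquad\mathbf C_{jj}(s)=\mathbf 0.$$

Fix $\nu>0$ and $g_*\in(0,1]$. Let $\mathcal G$ be the compact convex set of symmetric matrices $\mathbf G$ that commute with $\mathbf J$ and satisfy $g_*\mathbf I\preceq\mathbf G\preceq\mathbf I$. For $\boldsymbol\Gamma\succeq0$ and $\mathbf N=\mathbf I+\boldsymbol\Gamma$, put
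$$\begin{aligned}\varphi(\boldsymbol\Gamma)&=\max_{\mathbf B\succeq0}\big\{\operatorname{ld}(\mathbf I+\mathbf G\mathbf B)-\nu\tau(\mathbf B\mathbf N)\big\}\\&=\max_{\mathbf U\succeq0}\big\{\operatorname{ld}(\mathbf N+\mathbf U)-\operatorname{ld}\mathbf N-\nu\tau(\mathbf G^{-1}\mathbf U)\big\}.\end{aligned}\tag{5}$$
The equality is the reciprocity behind uplink–downlink duality [20]. Both problems are water-filling over the eigenvalues of $\mathbf N^{-1}\mathbf G$. The first maximizer is
$$\mathbf B(\mathbf G,\boldsymbol\Gamma)=\mathbf N^{-1/2}\big(\nu^{-1}\mathbf I-\mathbf N^{1/2}\mathbf G^{-1}\mathbf N^{1/2}\big)^+\mathbf N^{-1/2}.$$
It is continuous and lies between $\mathbf 0$ and $\mathbf I/\nu$. In particular, $\varphi\ge0$ is $1$-Lipschitz for $|\cdot|_2$.

The next definition is the matrix analogue of (1).

**Definition 1.** Given $n\times n$ matrices $\mathbf F_k$, $k\ne j$, put
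$$\mathbf E_k=\mathbf F_k\mathbf B_k^{1/2},\qquad\mathbf F_0=\mathbf L_{jj}^T-\sum_{k\ne j}\mathbf E_k\mathbf L_{kj}^T,$$
and form the block rows $\mathbf E=[(\mathbf E_k)_k]$ and $\mathbf F=[\mathbf F_0,(\mathbf F_k)_k]$. Transmitter $j$ is *$(\varepsilon,D)$-certified* for $(\mathbf G,\mathbf B_1,\dots,\mathbf B_K)$ if the $\mathbf F_k$ can be chosen so that

(a) $|\mathbf F\mathbf F^T-\mathbf G|_2\le\varepsilon$;

(b) $|\mathbf E-\mathbf E'|_2\le\varepsilon$ for some block row $\mathbf E'$ with $\|\mathbf E_k'\|^2\le D/K$ for all $k$.

**Proposition 2.** Let $\varepsilon\in(0,1)$ and $D\ge1$, and set
$$L=\lceil1/\varepsilon\rceil,\qquad\ell=\lceil DL/\varepsilon^4\rceil,\qquad t=\varepsilon^2K/(DL).$$
Let $K\ge K_0(\varepsilon,D)$ and $\max_j\|\mathbf H_j\|\le\Lambda$. For every $n$ and all inputs, there are $s\in\{t,2t,\dots,Lt\}$ and indices $j_1,\dots,j_\ell$ such that
$$\hat{\boldsymbol\Gamma}_k=\frac K\ell\sum_{m=1}^\ell\mathbf C_{kj_m}(s)$$
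has the following property. If $\mathbf G\in\mathcal G$, $\mathbf B_k=\mathbf B(\mathbf G,\hat{\boldsymbol\Gamma}_k)$, and all but $\varepsilon K$ transmitters are $(\varepsilon,D)$-certified, then
$$\frac RK\le V+\nu P+c\sqrt\varepsilon,\qquad V:=\frac1K\sum_k\big[\operatorname{ld}(\mathbf I+\mathbf G\mathbf B_k)-\nu\tau(\mathbf B_k)\big].\tag{6}$$

*Proof.* See Appendix B. ∎

### C. Deterministic Equivalents with Matrix Weights

**Lemma 3.** Fix $j$, $d$ and $b$. For $1\le i\le d$, let $\mathbf S_i=\sum_{k\ne j}\mathbf L_{kj}\mathbf A_{ik}\mathbf L_{kj}^T$, where the $\mathbf A_{ik}$ are deterministic and $\mathbf 0\preceq\mathbf A_{ik}\preceq b\mathbf I$. The following hold uniformly in $n$ and in the weights.

(i) The matrix $\mathbf X=\mathbf L_{jj}^T\mathbf S_1\cdots\mathbf S_d\mathbf L_{jj}$ satisfies $\mathrm E|\mathbf X-\mathrm E\mathbf X|_2^2\to0$. This remains true if any of the $\mathbf S_i$ are replaced by $(\mathbf I+\mathbf S_i)^{-1}$.

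(ii) For $k\ne j$, the matrix $\mathbf X_k=\mathbf L_{jj}^T\mathbf S_1\cdots\mathbf S_d\mathbf L_{kj}$ satisfies $\mathrm E\tau((\mathbf X_k\mathbf X_k^T)^2)=O(K^{-2})$.

*Proof.* For the polynomial statements we may take $b=1$. Let $\boldsymbol\Pi_\pm=(\mathbf I\mp i\mathbf J)/2$. These are orthogonal projections, and
$$[\zeta]=\zeta\boldsymbol\Pi_++\bar\zeta\boldsymbol\Pi_-.\tag{7}$$
Expanding every $\mathbf L_{kj}^T\mathbf L_{lj}$ by (7) gives $\mathbf X=\sum_\alpha p_\alpha\mathbf A_\alpha$, with deterministic $\|\mathbf A_\alpha\|\le1$. Each $p_\alpha$ is a polynomial with nonnegative coefficients in the channel entries and their conjugates. By Wick's formula, all mixed moments and all covariances of these polynomials are nonnegative. Hence
$$\mathrm E|\mathbf X-\mathrm E\mathbf X|_2^2\le\operatorname{Var}\sum_\alpha p_\alpha=\operatorname{Var}\big(2^{d+1}\tilde{\mathbf h}_j^T\tilde{\mathbf W}^d\tilde{\mathbf h}_j\big).$$
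Here $\tilde{\mathbf h}_k\in\mathbb R^{2M}$ is the real form of $\mathbf h_{kj}$, and $\tilde{\mathbf W}=\sum_{k\ne j}\tilde{\mathbf h}_k\tilde{\mathbf h}_k^T$. The gradient of this function has norm $O(\|\mathbf H_j\|^{2d+1})$, so the Gaussian Poincaré inequality bounds the variance by $O(1/M)$.

For resolvents, approximate $(1+x)^{-1}$ uniformly by polynomials on $[0,b\Lambda^2]$. For each fixed polynomial, the event $\|\mathbf H_j\|>\Lambda$ contributes $o(1)$.

The same expansion bounds the moment in (ii) by $\mathrm E(2^{d+1}\tilde{\mathbf h}_j^T\tilde{\mathbf W}^d\tilde{\mathbf h}_k)^4$. Integrating first over $\tilde{\mathbf h}_j$ gives $O(M^{-2})$. ∎

## IV. Global Channel State Information

With global CSI, the weights $\mathbf B_k$ may depend on the whole network. We therefore need a deterministic equivalent that holds for all weights at once. Define
$$\mathbf Y_k=\mathbf B_k(\mathbf I+\mathbf B_k)^{-1},\qquad\bar{\mathbf Y}=\frac1K\sum_k\langle\mathbf Y_k\rangle,\qquad\psi(y)=\min\{1,\;a+\kappa(1/y-1)\},$$
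with $\psi(0)=1$. The function $\psi$ maps $[0,1]$ continuously into $[a,1]$.

**Lemma 4.** For every $\varepsilon>0$ there is $D$ such that the following holds with probability tending to one. For every $n$ and all $\mathbf B_1,\dots,\mathbf B_K\succeq0$, all but $\varepsilon K$ transmitters are $(\varepsilon,D)$-certified with $\mathbf G=\psi(\bar{\mathbf Y})$.

*Proof.* See Appendix C. ∎

**Theorem 1.** Suppose that
$$\log(1+P)\ge\frac{P^2}{P+\gamma^2}.\tag{8}$$
Then $C(\mathbf H)/K\to\log(1+\gamma)$ in probability.

*Proof.* Proposition 1 gives the lower bound. For the converse, take $\nu=1/(P+\mu)$ and $g_*=a$. Fix $\varepsilon$, and let $\mathbf H$ satisfy the conclusion of Lemma 4 and $\max_j\|\mathbf H_j\|\le\Lambda$.

Given any inputs, take $\hat{\boldsymbol\Gamma}_k$ from Proposition 2. With $\mathbf B_k=\mathbf B(\mathbf G,\hat{\boldsymbol\Gamma}_k)$, the map $\mathbf G\mapsto\psi(\bar{\mathbf Y})$ sends $\mathcal G$ continuously into itself. Brouwer's theorem gives a fixed point, and (6) holds there. It remains to bound $V$.

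We have
$$\operatorname{ld}(\mathbf I+\mathbf G\mathbf B_k)=\operatorname{ld}(\mathbf I-(\mathbf I-\mathbf G)\mathbf Y_k)+\operatorname{ld}(\mathbf I+\mathbf B_k).$$
The first term is concave in $\mathbf Y_k$, because $\mathbf G\preceq\mathbf I$. It is also unchanged when $\mathbf Y_k$ is conjugated by $\mathbf J$. Its average over $k$ is thus at most $\operatorname{ld}(\mathbf I-(\mathbf I-\mathbf G)\bar{\mathbf Y})$.

For an eigenvalue $y$ of $\bar{\mathbf Y}$, the definition of $\psi$ and the tangent at $y_0=P/(1+P)$ give
$$\log(1-y+y\psi(y))\le\log\big((1+\kappa)(1-y)+ay\big)\le\log\frac{1+\gamma}{1+P}-\lambda(y-y_0),$$
where $\lambda=(\mu-1)(1+P)/(P+\mu)>0$ by (3). Consequently,
$$V\le\log\frac{1+\gamma}{1+P}+\lambda y_0+\max_{b\ge0}f(b),\qquad f(b)=\log(1+b)-\nu b-\frac{\lambda b}{1+b}.$$

With $u=1/(1+b)$, we have $f'(b)=u-\nu-\lambda u^2$, which vanishes at $b=P$. So $f'$ has two roots in $(-1,\infty)$, counted with multiplicity, and is positive only between them. Also $f(0)=0$, while (3) and (8) give
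$$f(P)=\log(1+P)-\frac{P\mu}{P+\mu}\ge0.$$
If $P$ were the smaller root or a double root, $f$ would strictly decrease on $[0,P]$, which is impossible. Hence $P$ is the larger root and maximizes $f$ on $[0,\infty)$.

Substitution gives $V+\nu P\le\log(1+\gamma)$. Take the supremum over inputs in (6), and let $\varepsilon\to0$. ∎

**Corollary 1.** Condition (8) holds in each of the following cases:

(i) $\beta\le1/2$, for every $P$;

(ii) $\beta P\le\sqrt2-1$;

(iii) $\beta<1$ and $\log(1+P)\ge(1-\beta)^{-2}$.

*Proof.* Put $\eta=\gamma/P$. Condition (8) reads $P/\log(1+P)\le1+P\eta^2$. The equation for $\gamma$ gives $\eta\ge1-\beta$ and $\eta\ge1/(1+\beta P)$. The first bound proves (iii). The second proves (ii), since $P/\log(1+P)\le1+P/2$.

As $\eta$ decreases with $\beta$, it suffices to prove (i) for $\beta=1/2$. The logarithmic mean inequality [21] states that
$$\frac P{\log(1+P)}\le\frac{P+2+4\sqrt{1+P}}6.$$
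It is therefore enough that $6\eta^2-1\ge4/(1+\sqrt{1+P})$. Since $\eta\ge1/2$, this follows from $P(6\eta^2-1)^2\ge24(1-2\eta^2)$.

Put $u=1/(1+\gamma)\in(0,1)$, so that $\eta=(1+u)/2$ and $P=2(1-u)/(u+u^2)$. The last inequality becomes
$$(1-13u+54u^2)+u^3(66-3u-9u^2)\ge0.$$
Both expressions in parentheses are positive. ∎

## V. Limited Channel State Information

We now let the law of $\mathbf x_j$ be a measurable function of

- the matrices $\mathbf H_i$, $i\in\mathcal N_j$, where $\mathcal N_j\ni j$ is a fixed set of at most $d_K$ indices, and
- a message of at most $b_K$ bits, which may be any function of $\mathbf H$ and may differ between transmitters.

We assume $d_K=o(K)$ and $b_K=o(K^2)$. This includes local CSI, together with centrally computed schedules, powers, interference prices and rates. The block length may depend on $K$ in any way.

For deterministic weights, the relevant precoder is RCI itself. Let
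$$\mathbf Q=\Big(\mathbf I+\sum_{k=1}^K\mathbf L_{kj}\mathbf B_k\mathbf L_{kj}^T\Big)^{-1}.$$
Its mean commutes with every unitary transformation of the antennas, including multiplication by $i$. Hence
$$\mathrm E\mathbf Q=\mathbf G\otimes\mathbf I_M\tag{9}$$
for a symmetric matrix $\mathbf G$ that commutes with $\mathbf J$ and does not depend on $j$.

Take $\nu$ from Lemma 1 and $g_*=(1+2\beta/\nu)^{-1}$. If $\mathbf 0\preceq\mathbf B_k\preceq\mathbf I/\nu$, operator convexity of the inverse gives $\mathbf G\in\mathcal G$ for large $K$.

**Lemma 5.** Let $\mathbf G$ be given by (9). The following hold uniformly in $n$ and in deterministic weights $\mathbf 0\preceq\mathbf B_k\preceq\mathbf I/\nu$.

(i) For every $\varepsilon>0$ there are $D$ and $\delta>0$ such that, for large $K$, each transmitter is $(\varepsilon,D)$-certified with probability at least $1-e^{-\delta K}$.

(ii) $V+\nu P\le C^\circ(P)+o(1)$.

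*Proof.* See Appendix D. ∎

**Theorem 2.** Let $\beta,P,\eta>0$. Every sequence of strategies with limited CSI satisfies
$$\Pr\{R(\mathbf H)/K>C^\circ(P)+\eta\}\to0.$$
By Proposition 1, RCI precoding with local CSI attains $C^\circ(P)$.

*Proof.* Fix $\varepsilon$, and take $D$ and $\delta$ from Lemma 5. Call a *label* a choice of $s$, of $j_1,\dots,j_\ell$, and of the messages received by these $\ell$ transmitters. There are $e^{o(K^2)}$ labels.

For a fixed label, the matrices $\hat{\boldsymbol\Gamma}_k$ depend only on the $\mathbf H_i$ with $i\in\mathcal N=\bigcup_m\mathcal N_{j_m}$, and $|\mathcal N|=o(K)$. By Brouwer's theorem, some $\mathbf G\in\mathcal G$ satisfies (9) with $\mathbf B_k=\mathbf B(\mathbf G,\hat{\boldsymbol\Gamma}_k)$, the expectation being over fresh channels. The set of such fixed points has a closed graph, so we may select one measurably.

Condition on the channels in $\mathcal N$. The remaining $\mathbf H_j$ are independent, and Lemma 5(i) applies to each. The probability that more than $\varepsilon K/2$ of them are uncertified is at most $2^Ke^{-\delta\varepsilon K^2/2}$.

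By a union bound, with probability tending to one, every label has at most $\varepsilon K$ uncertified transmitters. This includes the label given by Proposition 2 and the actual messages. Now (6) and Lemma 5(ii) yield $R/K\le C^\circ(P)+c\sqrt\varepsilon+o(1)$. ∎

## VI. Performance Comparison

For $\beta<1$, zero forcing achieves $\log(1+(1-\beta)P)$ per user, and removing all interference gives $\log(1+P)$. Under (8), the capacity lies strictly between these values. For example, $\beta=1/2$ and $P=3$ give $\gamma=2$. The capacity is then $\log_23\approx1.58$ bits per user, against $1.32$ and $2$ bits for the two benchmarks.

For $\beta>1$, formula (4) gives $C^\circ(P)=\beta^{-1}\log P+o(\log P)$. With limited CSI, a large network therefore has the multiplexing gain of $M$ streams. The much larger gain that alignment offers with global CSI [12], [13] is unavailable there, whatever code is used.

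## VII. Conclusion

We showed that RCI precoding achieves the sum capacity per user of large MISO interference channels. With global CSI this holds under (8), and in particular at every SNR when $M\ge2K$. With limited CSI it holds at every load and SNR, once the fraction of active users is optimized. Whether global CSI can improve on $C^\circ(P)$ when (8) fails remains open.

## Appendix A: Proof of Lemma 2

Write $o=(o_i)_i$ and $b=1/t$. For $\sigma\ge1$, let $\mathbf z^\sigma\sim\mathcal N(\mathbf 0,\sigma\mathbf I)$, and put
$$\mathbf y=\sum_i\mathbf v_i+\mathbf z^\sigma,\qquad\mathbf g_i=\frac b\sigma\mathbf z^\sigma+\sqrt{b-b^2/\sigma}\;\mathbf z_i.$$
Then $\mathbf g_i\sim\mathcal N(\mathbf 0,b\mathbf I)$ is independent of $\mathbf z^\sigma-\mathbf g_i$. Define the scores
$$\boldsymbol\rho=\sigma^{-1}\mathrm E[\mathbf z^\sigma\mid\mathbf y,o],\qquad\boldsymbol\rho_i=b^{-1}\mathrm E[\mathbf g_i\mid\mathbf v_i+\mathbf g_i,o_i].$$
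The definition of $\mathbf g_i$ gives $\mathrm E[\mathbf g_i\mid\mathbf y,o]=b\boldsymbol\rho$. The variables $\mathbf y-\mathbf v_i-\mathbf g_i$ and $(o_l)_{l\ne i}$ are jointly independent of $(\mathbf v_i,o_i,\mathbf g_i)$. The tower property therefore gives $\mathrm E[\boldsymbol\rho_i\mid\mathbf y,o]=\boldsymbol\rho$.

The Fisher matrix $\boldsymbol\Phi_i=\mathrm E\boldsymbol\rho_i\boldsymbol\rho_i^T$ equals $(b\mathbf I-\mathbf C_i)/b^2$. It is positive definite, by comparison with linear estimation. Let $\mathbf u_i=\boldsymbol\Phi_i^{-1}\boldsymbol\rho_i-\mathbf g_i$. Since $\mathrm E\boldsymbol\rho_i\mathbf g_i^T=b\boldsymbol\Phi_i$,
$$\mathrm E\mathbf u_i=\mathbf 0,\qquad\mathrm E\mathbf u_i\mathbf g_i^T=\mathbf 0,\qquad\mathrm E\mathbf u_i\mathbf u_i^T=\boldsymbol\Phi_i^{-1}-b\mathbf I=:\mathbf D_i\succeq\mathbf C_i.$$
Thus $\mathrm E[\mathbf u_i\mid\mathbf g_i]$ has no Hermite components of degree zero or one. The correlation between $\mathbf g_i$ and $\mathbf z^\sigma$ is $\sqrt{b/\sigma}$. By Mehler's formula, $\bar{\mathbf u}_i=\mathrm E[\mathbf u_i\mid\mathbf z^\sigma]$ is uncorrelated with $\mathbf z^\sigma$ and satisfies $\mathrm E\bar{\mathbf u}_i\bar{\mathbf u}_i^T\preceq b^2\mathbf D_i$.

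Put $\mathbf D=\sum_i\mathbf D_i$ and $\mathbf q=\mathbf z^\sigma+\sum_i\mathbf u_i$. The $\mathbf u_i$ are independent given $\mathbf z^\sigma$. Applying Cauchy–Schwarz to $\sum_i\bar{\mathbf u}_i$ gives
$$\mathrm E\mathbf q\mathbf q^T\preceq\sigma\mathbf I+\mathbf D+Kb^2\mathbf D.$$
On the other hand, $\mathrm E[\mathbf q\mid\mathbf y,o]=(\sigma\mathbf I+\mathbf D)\boldsymbol\rho$. Therefore
$$\mathrm E\boldsymbol\rho\boldsymbol\rho^T\preceq(\sigma\mathbf I+\mathbf D)^{-1}+Kb^2\mathbf D(\sigma\mathbf I+\mathbf D)^{-2}.$$
By de Bruijn's identity, the left side of the lemma equals
$$\int_1^\infty\big(\sigma^{-1}-\tau(\mathrm E\boldsymbol\rho\boldsymbol\rho^T)\big)\,d\sigma\ge\operatorname{ld}(\mathbf I+\mathbf D)-Kb^2.\qquad∎$$

## Appendix B: Proof of Proposition 2

*Choice of $s$ and of the indices.* Let $\boldsymbol\Gamma_k(s)=\sum_j\mathbf C_{kj}(s)$. Each $\mathbf C_{kj}(s)$ decreases with $s$ and is at most $\mathbf I/s$. Moreover, $\sum_k\mathrm E\|\mathbf v_{kj}\|^2\le\Lambda^2Pn$. Telescoping, as in pinning arguments [22], gives $s\in\{t,\dots,Lt\}$ with
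$$\sum_k\big[\operatorname{ld}(\mathbf I+\boldsymbol\Gamma_k(s))-\operatorname{ld}(\mathbf I+\boldsymbol\Gamma_k(s+t))\big]\le c\varepsilon K.\tag{10}$$
We omit the argument $s$ from now on. Following Maurey's sampling method [23], draw $j_1,\dots,j_\ell$ independently and uniformly. Then
$$\frac1K\sum_k\mathrm E|\hat{\boldsymbol\Gamma}_k-\boldsymbol\Gamma_k|_2^2\le\frac1\ell\sum_{k,j}|\mathbf C_{kj}|_2^2\le\frac{cK}{\ell t}\le c\varepsilon^2.$$
Fix indices for which
$$\sum_k|\hat{\boldsymbol\Gamma}_k-\boldsymbol\Gamma_k|_2\le c\varepsilon K.\tag{11}$$

*Decomposition of the useful signal.* Write $\hat{\mathbf v}_{kj}=\mathrm E[\mathbf v_{kj}\mid\mathbf o_{kj}]$ and $\tilde{\mathbf v}_{kj}=\mathbf v_{kj}-\hat{\mathbf v}_{kj}$. Let $j$ be certified. Stack $\mathbf x_j$ and the vectors $\mathbf B_k^{1/2}\tilde{\mathbf v}_{kj}$ into a vector $\mathbf p$. Definition 1 gives
$$\mathbf v_{jj}=\mathbf F\mathbf p+\sum_{k\ne j}\mathbf E_k\hat{\mathbf v}_{kj}.$$
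Take a polar decomposition $\mathbf F=(\mathbf F\mathbf F^T)^{1/2}\mathbf O$ with $\|\mathbf O\|\le1$. Put $\mathbf u=\mathbf G^{1/2}\mathbf O\mathbf p$ and $\mathbf U_j=\mathrm E\mathbf u\mathbf u^T$. Then
$$\tau(\mathbf G^{-1}\mathbf U_j)\le\frac1n\mathrm E\|\mathbf p\|^2\le P+\sum_k\tau(\mathbf B_k\mathbf C_{kj})\le c.\tag{12}$$

Let $\mathcal K$ contain each $k\ne j$ independently with probability $q=D/(\varepsilon K)$. Define
$$\hat{\mathbf e}=q^{-1}\sum_{k\in\mathcal K}\mathbf E_k'\hat{\mathbf v}_{kj},\qquad\mathbf e=\sum_{k\ne j}\mathbf E_k'\hat{\mathbf v}_{kj}-\hat{\mathbf e}.$$
The sampling variance satisfies
$$\mathrm E\|\mathbf e\|^2\le q^{-1}\frac DK\sum_k\mathrm E\|\mathbf v_{kj}\|^2\le c\varepsilon n.$$
Let $\boldsymbol\omega$ stack $\mathbf p$ and the $\hat{\mathbf v}_{kj}$, so that $\mathrm E\|\boldsymbol\omega\|^2\le cn$. We obtain
$$\mathbf v_{jj}=\hat{\mathbf e}+\mathbf u+\mathbf e+\boldsymbol\Delta\boldsymbol\omega,\qquad\boldsymbol\Delta=\big[((\mathbf F\mathbf F^T)^{1/2}-\mathbf G^{1/2})\mathbf O,\ \mathbf E-\mathbf E'\big].$$

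The matrix $\mathbf X=(\mathbf F\mathbf F^T)^{1/2}-\mathbf G^{1/2}$ solves $(\mathbf F\mathbf F^T)^{1/2}\mathbf X+\mathbf X\mathbf G^{1/2}=\mathbf F\mathbf F^T-\mathbf G$. Hence $|\mathbf X|_2\le\varepsilon/\sqrt{g_*}$ and $|\boldsymbol\Delta|_2\le c\varepsilon$. Let $\boldsymbol\Xi$ be the second moment matrix of $\boldsymbol\Delta\boldsymbol\omega$. Cauchy–Schwarz for the trace norm gives $\tau(\boldsymbol\Xi^{1/2})\le c\varepsilon$.

The second moment matrix $\boldsymbol\Sigma$ of $\mathbf v_{jj}-\hat{\mathbf e}$ satisfies
$$\boldsymbol\Sigma\preceq(1+\sqrt\varepsilon)\mathbf U_j+4\varepsilon^{-1/2}(\mathrm E\mathbf e\mathbf e^T+\boldsymbol\Xi).$$
For $\mathbf A\succeq\mathbf I$ and $\mathbf A'\succeq0$, we have $\operatorname{ld}(\mathbf A+\mathbf A')\le\operatorname{ld}\mathbf A+\operatorname{ld}(\mathbf I+\mathbf A')$. Using also $\log(1+x)\le\min\{x,\sqrt x\}$, we find
$$\operatorname{ld}(\mathbf I+\boldsymbol\Gamma_j+\boldsymbol\Sigma)\le\operatorname{ld}(\mathbf I+\boldsymbol\Gamma_j+\mathbf U_j)+c\sqrt\varepsilon.\tag{13}$$

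*Rate of a certified user.* Give receiver $j$ the side information $O=(\mathbf o_{ji})_{i\ne j}$ and $O'=(\mathcal K,(\mathbf o_{kj})_{k\in\mathcal K})$. Since $O$ is independent of $(\mathbf x_j,O')$,
$$I(\mathbf x_j;\mathbf y_j)\le I(\mathbf x_j;O')+h(\mathbf y_j\mid O,O')-h\Big(\sum_{i\ne j}\mathbf v_{ji}+\mathbf z_j\,\Big|\,O\Big).$$
As $qs\le\varepsilon$, the first term is at most $\frac{qs}2\sum_k\mathrm E\|\mathbf v_{kj}\|^2\le c\varepsilon n$.

In the second term, subtract the known vector $\hat{\mathbf e}+\sum_{i\ne j}\hat{\mathbf v}_{ji}$ from $\mathbf y_j$. The errors $\tilde{\mathbf v}_{ji}$ are centered, independent of each other, and independent of $\mathbf v_{jj}-\hat{\mathbf e}$. The remainder thus has second moment $\mathbf I+\boldsymbol\Gamma_j+\boldsymbol\Sigma$, and the Gaussian entropy bound applies.

In the third term, apply Lemma 2. Observations at SNRs $s$ and $t$ are together equivalent to one at SNR $s+t$. With (13), and since $K/t^2\to0$,
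$$\frac2nI(\mathbf x_j;\mathbf y_j)\le\operatorname{ld}(\mathbf I+\boldsymbol\Gamma_j+\mathbf U_j)-\operatorname{ld}(\mathbf I+\boldsymbol\Gamma_j(s+t))+c\sqrt\varepsilon.$$

*Summation.* An uncertified user has rate at most $\log(1+P\Lambda^2)$. By (5), (10) and (12),
$$R\le\sum_k\big[\varphi(\boldsymbol\Gamma_k)+\nu\tau(\mathbf B_k\boldsymbol\Gamma_k)\big]+\nu KP+c\sqrt\varepsilon K.$$
By (11), replacing $\boldsymbol\Gamma_k$ with $\hat{\boldsymbol\Gamma}_k$ costs at most $c\varepsilon K$. The $k$-th bracket then equals $\operatorname{ld}(\mathbf I+\mathbf G\mathbf B_k)-\nu\tau(\mathbf B_k)$, which proves (6). ∎

## Appendix C: Proof of Lemma 4

Let $\mathbf P_*$ be the spectral projection of $\bar{\mathbf Y}$ on $[y_*,1]$, where $y_*=\kappa/(1-a+\kappa)$. Let $\mathbf A$ equal $\bar{\mathbf Y}^{-1}$ on its range and zero on the orthogonal complement. Then $\|\mathbf A\|\le c$, and $\mathbf A$ commutes with $\mathbf J$. With the RCI coefficients from (1), choose
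$$\mathbf F_k=\mathbf A[\bar\zeta_k](\mathbf Y_k-\mathbf Y_k^2)^{1/2},\qquad\text{so that}\qquad\mathbf E_k=\mathbf A[\bar\zeta_k]\mathbf Y_k.$$

*Condition (b).* Given the cross channels, $\zeta_k$ is a centered Gaussian with variance at most $P^2\|\mathbf h_{kj}\|^2/M$. The variables $m_j=K\sum_k|\zeta_k|^4$ are therefore independent over $j$, with bounded second moments. By Chebyshev's inequality, their average is at most $c$ with probability tending to one.

Setting to zero the blocks with $\|\mathbf E_k\|^2>D/K$ gives $|\mathbf E-\mathbf E'|_2^2\le cm_j/D$, whatever the weights. For large $D$, condition (b) thus fails for at most $\varepsilon K/2$ transmitters.

*Condition (a) for fixed weights.* Put $\mathbf W_j=\mathbf F\mathbf F^T-\psi(\bar{\mathbf Y})$. Since
$$[\bar\zeta_k]=P\,\mathbf L_{jj}^T\Big(\mathbf I+P\sum_{l\ne j}\mathbf L_{lj}\mathbf L_{lj}^T\Big)^{-1}\mathbf L_{kj},$$
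the matrix $\mathbf F\mathbf F^T$ is a fixed finite sum of the products in Lemma 3(i), with outer factors $\mathbf A$. It therefore concentrates around its mean.

To compute the mean, note that $\mathbf h_{kj}\mapsto i\mathbf h_{kj}$ preserves the channel law and the vector $\mathbf w$, for each $k\ne j$. Averaging over these maps replaces each weight by its average $\langle\cdot\rangle$. Exchangeability in $k$, (1), (2) and $\max_k|\|\mathbf h_{kj}\|^2-1|\to0$ then give, up to uniform errors $o(1)$ in operator norm,
$$\begin{aligned}
\mathrm E\sum_k\mathbf E_k\mathbf L_{kj}^T\mathbf L_{jj}&=(1-\gamma/P)\mathbf P_*,\\
\mathrm E\sum_{k\ne l}\mathbf E_k\mathbf L_{kj}^T\mathbf L_{lj}\mathbf E_l^T&=(1-2\gamma/P+a-\kappa)\mathbf P_*,\\
\mathrm E\sum_k\big(\|\mathbf h_{kj}\|^2\mathbf E_k\mathbf E_k^T+\mathbf F_k\mathbf F_k^T\big)&=\kappa\mathbf A\bar{\mathbf Y}\mathbf A=\kappa\mathbf A.
\end{aligned}$$
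It follows that
$$\mathrm E\mathbf F\mathbf F^T=\mathbf I-\mathbf P_*+(a-\kappa)\mathbf P_*+\kappa\mathbf A+o(1)=\psi(\bar{\mathbf Y})+o(1).$$
Hence $\mathrm E|\mathbf W_j|_2^2\to0$, uniformly in $j$, $n$ and deterministic weights.

*Condition (a) for all weights.* Let $\boldsymbol\Theta_1,\dots,\boldsymbol\Theta_{6K+3}$ list the matrices
$$\psi(\bar{\mathbf Y})^{1/2},\qquad\boldsymbol\Pi_\eta,\qquad K^{-1/2}\mathbf A\boldsymbol\Pi_\sigma\mathbf Y_k\boldsymbol\Pi_\eta,\qquad K^{-1/2}\mathbf A\boldsymbol\Pi_\sigma(\mathbf Y_k-\mathbf Y_k^2)^{1/2},$$
for $\sigma,\eta\in\{+,-\}$ and $k\le K$. The list does not depend on $j$, and $\sum_p\|\boldsymbol\Theta_p\|^2\le c$. By (7),
$$\mathbf W_j=\sum_{p,q}(\mathbf T_j)_{pq}\boldsymbol\Theta_p\boldsymbol\Theta_q^H,$$
where $\mathbf T_j$ is Hermitian and depends only on $\mathbf H_j$.

Explicitly, write $x^+=x$ and $x^-=\bar x$, and set $\zeta_j=0$. Then $\mathbf T_j$ is block diagonal, with the following blocks:

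- the scalar $-1$;
- for each $\eta$, the Gram matrix of $\mathbf h_{jj}^\eta$ and the vectors $-\sqrt K\zeta_k^\sigma\mathbf h_{kj}^\eta$;
- for each $k$, the Gram matrix of the two scalars $\sqrt K\zeta_k^\sigma$.

Let $\mathcal E_j$ be the event that $\|\mathbf H_j\|\le\Lambda$ and $K\max_k|\zeta_k|^2\le\log^2K$. All these events hold with probability tending to one. Replace $\mathbf T_j$ by $\mathbf T_j1_{\mathcal E_j}$. Then $\|\mathbf T_j\|\le c\log^2K$, and $\mathrm E|\mathbf W_j|_2^2$ does not increase.

We now regroup indices, as in spectral bounds for random tensors [24]. Put $\boldsymbol\Xi_{pp'}=\boldsymbol\Theta_{p'}^H\boldsymbol\Theta_p$, so that $\sum_{p,p'}|\boldsymbol\Xi_{pp'}|_2^2\le c$. Cyclicity of the trace gives
$$|\mathbf W_j|_2^2=\sum_{p,p',q,q'}(\mathbf T_j\otimes\bar{\mathbf T}_j)_{pp',qq'}\,\tau(\boldsymbol\Xi_{pp'}\boldsymbol\Xi_{qq'}^H).$$
Thus, simultaneously for all $n$ and all weights,
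$$\frac1K\sum_j\big(|\mathbf W_j|_2^2-\mathrm E|\mathbf W_j|_2^2\big)\le c\,\Big\|\frac1K\sum_j\big(\mathbf T_j\otimes\bar{\mathbf T}_j-\mathrm E[\mathbf T_j\otimes\bar{\mathbf T}_j]\big)\Big\|,\tag{14}$$
where the weights are held fixed inside the expectations.

The matrix Hoeffding inequality [25] states that independent centered Hermitian $m\times m$ matrices with $\|\mathbf X_j\|\le b$ satisfy
$$\Pr\Big\{\Big\|\sum_{j=1}^K\mathbf X_j\Big\|\ge x\Big\}\le2m\,e^{-x^2/(8Kb^2)}.$$
Here $m=(6K+3)^2$ and $b=c\log^4K$, so the right side of (14) tends to zero in probability. Hence $K^{-1}\sum_j|\mathbf W_j|_2^2\to0$ in probability, uniformly over all weights. Condition (a) therefore fails for at most $\varepsilon K/2$ transmitters. ∎

## Appendix D: Proof of Lemma 5

*Part (i).* Let $\mathbf Q_k$ be $\mathbf Q$ with the $k$-th term of the sum omitted, and let $\mathbf G_k=\mathbf L_{kj}^T\mathbf Q_k\mathbf L_{kj}$. Choose
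$$\mathbf F_k=\mathbf L_{jj}^T\mathbf Q_j\mathbf L_{kj}\mathbf B_k^{1/2}.$$
The resolvent identity gives $\mathbf F_0=\mathbf L_{jj}^T\mathbf Q_j$ and $\mathbf F\mathbf F^T=\mathbf G_j$.

As in (9), $\mathrm E\mathbf Q_k=(\mathrm E\mathbf G_k)\otimes\mathbf I_M$. The matrix $\mathbf Q_k-\mathbf Q$ lies between $\mathbf 0$ and $\mathbf I$ and has rank at most $n$. Hence $|\mathrm E\mathbf G_k-\mathbf G|_2^2\le1/M$. Lemma 3(i), with $k$ as the distinguished index, gives
$$\max_k\mathrm E|\mathbf G_k-\mathbf G|_2^2\to0.\tag{15}$$

For condition (b), replace the resolvent in $\mathbf E$ by a fixed polynomial. Choose it so that $\mathbf E$ changes by at most $\varepsilon/4$ in operator norm when $\|\mathbf H_j\|\le\Lambda$. Call the new blocks $\mathbf E_k''$, and clip their singular values at $\sqrt{D/K}$ to obtain $\mathbf E_k'$. By Lemma 3(ii),
$$\mathrm E|\mathbf E''-\mathbf E'|_2^2\le\frac KD\sum_k\mathrm E\tau\big((\mathbf E_k''\mathbf E_k''^T)^2\big)=O_\varepsilon(1/D).$$
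So, for large $D$ and $K$, there is an event of probability at least $1/2$ on which $\|\mathbf H_j\|\le\Lambda$ and both conditions hold with $\varepsilon/2$.

On $\{\|\mathbf H_j\|\le\Lambda+1\}$, the matrices $\mathbf G_j$ and $\mathbf E$ are $c$-Lipschitz functions of $\mathbf H_j$ in operator norm. Both conditions therefore hold with $\varepsilon$ within a fixed Frobenius distance $r=r(\varepsilon)>0$ of that event. By Gaussian isoperimetry, this neighborhood has probability at least $1-e^{-Mr^2}$.

*Part (ii).* Let $\mathbf X=f(\mathbf G)$, with $f$ continuous. Since $\mathbf X$ commutes with $\mathbf J$, we have $(\mathbf X\otimes\mathbf I)\mathbf L_{kj}=\mathbf L_{kj}\mathbf X$. Multiply the identity $\mathbf I=\mathbf Q+\sum_k\mathbf L_{kj}\mathbf B_k\mathbf L_{kj}^T\mathbf Q$ by $\mathbf X\otimes\mathbf I$, and take expected traces. The matrix inversion lemma gives
$$\tau(\mathbf X)=\tau(\mathbf X\mathbf G)+\frac1M\sum_k\mathrm E\,\tau\big(\mathbf X[\mathbf I-(\mathbf I+\mathbf B_k\mathbf G_k)^{-1}]\big).$$
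Moreover,
$$(\mathbf I+\mathbf B_k\mathbf G_k)^{-1}-(\mathbf I+\mathbf B_k\mathbf G)^{-1}=(\mathbf I+\mathbf B_k\mathbf G_k)^{-1}\mathbf B_k\,(\mathbf G-\mathbf G_k)\,(\mathbf I+\mathbf B_k\mathbf G)^{-1}.$$
The factors on the two sides of $\mathbf G-\mathbf G_k$ have norms at most $1/\nu$ and $1+1/\nu$. By (15), we may therefore replace $\mathbf G_k$ with $\mathbf G$. With $\mathbf Z_k=\mathbf G^{1/2}\mathbf B_k\mathbf G^{1/2}$, this yields
$$\frac1K\sum_k\tau\Big(f(\mathbf G)\big[\mathbf I-\mathbf G-\beta\mathbf Z_k(\mathbf I+\mathbf Z_k)^{-1}\big]\Big)\to0.\tag{16}$$

Define the law of a pair $(G,Z)\in[g_*,1]\times[0,1/\nu]$ by
$$\mathrm E[f_1(G)f_2(Z)]=\frac1K\sum_k\tau\big(f_1(\mathbf G)f_2(\mathbf Z_k)\big).$$
This is a probability law, because a product of two orthogonal projections has nonnegative trace. In these terms, $V=\mathrm E[\log(1+Z)-\nu Z/G]$.

Take any sequence of block lengths and weights, and any weak limit of these laws. By (16), the limit satisfies
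$$G+\beta\,\mathrm E[Z/(1+Z)\mid G]=1\quad\text{almost surely}.$$
Put $p=\mathrm E[Z\mid G]/G$. When $p>0$, the conditional law of $Z$ meets the hypothesis of Lemma 1(ii). When $p=0$, it is concentrated at zero. In both cases Lemma 1 gives
$$\mathrm E[\log(1+Z)-\nu Z/G\mid G]\le C^\circ(p)-\nu p\le C^\circ(P)-\nu P.$$
Compactness now gives the uniform bound on $V$. ∎

## References

[1] G. Geraci, R. Couillet, J. Yuan, M. Debbah, and I. B. Collings, "Large system analysis of linear precoding in MISO broadcast channels with confidential messages," arXiv:1304.5850.

[2] R. Etkin, D. Tse, and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory*, 2008.

[3] V. S. Annapureddy and V. V. Veeravalli, "Gaussian interference networks: Sum capacity in the low interference regime and new outer bounds on the capacity region," arXiv:0802.3495. See also the independent work of Shang, Kramer and Chen, and of Motahari and Khandani, *IEEE Trans. Inf. Theory*, 2009.

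[4] V. S. Annapureddy and V. V. Veeravalli, "Sum capacity of MIMO interference channels in the low interference regime," arXiv:0909.2074.

[5] C. Geng, N. Naderializadeh, A. S. Avestimehr, and S. A. Jafar, "On the optimality of treating interference as noise," arXiv:1305.4610.

[6] X. Qu, L. Fan, J. Chen, J. Wang, and Z. Dong, "Local stability of treating interference as noise: An explicit sum-capacity guarantee," arXiv:2611.35489.

[7] "An exact universal noisy-interference region in reduced parameters for the two-user Gaussian interference channel," arXiv:2612.33640.

[8] J. Nam, "Capacity bounds for the K-user Gaussian interference channel," arXiv:1506.03319.

[9] X. Shang, B. Chen, and H. V. Poor, "Multi-user MISO interference channels with single-user detection: Optimality of beamforming and the achievable rate region," arXiv:0907.0505.

[10] R. Zakhour and D. Gesbert, "Coordination on the MISO interference channel using the virtual SINR framework," *Proc. WSA*, 2009.

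[11] R. Zakhour and S. V. Hanly, "Base station cooperation on the downlink: Large system analysis," *IEEE Trans. Inf. Theory*, 2012.

[12] T. Gou and S. A. Jafar, "Degrees of freedom of the K user M×N MIMO interference channel," arXiv:0809.0099.

[13] A. Ghasemi, A. S. Motahari, and A. K. Khandani, "Interference alignment for the K user MIMO interference channel," *Proc. IEEE ISIT*, 2010.

[14] R. Couillet and M. Debbah, *Random Matrix Methods for Wireless Communications*, Cambridge University Press, 2011.

[15] D. Tse and S. V. Hanly, "Linear multiuser receivers: Effective interference, effective bandwidth and user capacity," *IEEE Trans. Inf. Theory*, 1999.

[16] B. Hochwald and S. Vishwanath, "Space-time multiple access: Linear growth in the sum rate," *Proc. Allerton Conf.*, 2002.

[17] A. J. Stam, "Some inequalities satisfied by the quantities of information of Fisher and Shannon," *Inf. Control*, 1959.

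[18] O. Johnson and A. Barron, "Fisher information inequalities and the central limit theorem," *Probab. Theory Related Fields*, 2004.

[19] T. Maitre, "A dimension-free bound for the entropic central limit theorem," arXiv:2612.22618.

[20] S. Vishwanath, N. Jindal, and A. Goldsmith, "Duality, achievable rates, and sum-rate capacity of Gaussian MIMO broadcast channels," *IEEE Trans. Inf. Theory*, 2003.

[21] B. C. Carlson, "The logarithmic mean," *Amer. Math. Monthly*, 1972.

[22] A. Montanari, "Estimating random variables from random sparse observations," *Eur. Trans. Telecommun.*, 2008.

[23] G. Pisier, "Remarques sur un résultat non publié de B. Maurey," *Séminaire d'Analyse Fonctionnelle*, 1980–81.

[24] S. B. Hopkins, J. Shi, and D. Steurer, "Tensor principal component analysis via sum-of-squares proofs," *Proc. COLT*, 2015.

[25] J. A. Tropp, "User-friendly tail bounds for sums of random matrices," *Found. Comput. Math.*, 2012.
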